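\documentclass{amsart}
\usepackage{amsthm,amssymb}
\title{$6j$-symbols with arbitrary colors, reciprocity and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{question}[teo]{Question}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}
\def\mn{\mathbb{N}}
\def\mr{\mathbb{R}}
\def\mz{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\hf{\tfrac12}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We study the leading Laurent coefficient of the $U_q(sl_2)$ $6j$-symbols at $q=e^{2\pi ik/n}$, for any fixed $k$ and for colors asymptotic to $n\vec\theta$, with no restriction on $\vec\theta$. Its growth rate is given by the Murakami--Yano volume up to a sign, which we determine by a finite rule. When that volume is zero, the matching lower bound is proved after a bounded shift of the colors. The proof rests on an exact reciprocity law which exchanges $e^{2\pi i/N}$ and $e^{2\pi iN}$.
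\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $6j$-symbols of $U_q(sl_2)$ are the local weights out of which the colored Jones and Turaev--Viro invariants are assembled. Their growth at roots of unity is the most basic case of the relation between quantum invariants and hyperbolic volume. For an admissible $6$-tuple of half-integers $\vec b=(b_0,\dots,b_5)$, let $J(\vec b)$ be the symbol, normalized as in \cite{Co}; its square is a rational function of $q$. This paper is about the following question of F.~Costantino.

\begin{question}[{\cite[Question 1.1]{Co}}]\label{que}
Suppose that $\vec b^n/n\to\vec\theta\in\mr_+^6$. How does the leading Laurent coefficient of $J(\vec b^n)$ at $q=e^{2\pi i/n}$ behave for large $n$?
\end{question}

Taylor and Woodward \cite{TW} treated the $\vec\theta$ which come from the edge lengths of a spherical tetrahedron. The main theorem of \cite{Co} treats those for which the numbers $2\pi|\theta_e-\hf|$ are the dihedral angles of a hyperideal tetrahedron. There the symbol has a simple pole, and $\frac{2\pi}{n}$ times the logarithm of the modulus of its residue tends to twice the volume. At $q=e^{4\pi i/n}$, for colors below the level, Chen and Murakami \cite{CM} obtained the volume of tetrahedra with at least one ideal or hyperideal vertex. Belletti and Yang \cite{BY} covered all Gram matrices with a negative diagonal cofactor, and found examples of exponential decay.

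All these results concern bounded sets of $\vec\theta$, and the arguments of \cite{Co,CM} use that the terms of the Racah sum have constant sign. In general the terms cancel, sometimes exactly, so that even the order of the pole cannot be read from them.

We treat every $\vec\theta$, and every root $e^{2\pi ik/n}$ with $k$ fixed. Label the edges of a tetrahedron so that the triples $(0,1,2)$, $(0,4,5)$, $(3,1,5)$, $(3,4,2)$ meet at its vertices. Let $G(\vec\theta)$ be the symmetric matrix indexed by the faces, with $1$ on the diagonal and $\cos2\pi\theta_e$ for two faces sharing the edge $e$. The Murakami--Yano formula defines a continuous periodic function $\cV:\mr^6\to[0,\infty)$, which vanishes where $\det G\ge0$ (Definition \ref{def:V}). If $G(\vec\theta)$ is the Gram matrix of a compact or hyperideal tetrahedron, then $\cV(\vec\theta)$ is its volume, after truncation. We say that $\vec\theta$ lies on a \emph{wall} if $\theta_a\pm\theta_b\pm\theta_c\in\mz$ for some vertex $(a,b,c)$ and some signs.

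\begin{teo}\label{teo:main}
Fix $k\ge1$. Let $n\to\infty$ through integers prime to $k$, and let $ev_n$ be the leading coefficient at $q_n=e^{2\pi ik/n}$. Let $\vec b^n$ be admissible $6$-tuples with $\vec b^n/n\to\vec\theta\in[0,\infty)^6$, and put
$$\Gamma_n=\frac{2\pi k}{n}\log|ev_nJ(\vec b^n)|.$$
\begin{enumerate}
\item If $\cV(k\vec\theta)>0$, then $\Gamma_n=2\epsilon_n\cV(k\vec\theta)+o(1)$, where $\epsilon_n=\pm1$ is given by the rule \eqref{eq:rule}.
\item Suppose in addition that $k\vec\theta$ lies on no wall. Then, for large $n$, the sign $\epsilon_n$ and the order $\nu_n$ of $J(\vec b^n)$ at $q_n$ depend only on $\vec\theta$ and on $n$ modulo $k$. Moreover
$$|ev_nJ(\vec b^n)|\sim\frac{C_n\,n^{2\nu_n-3/2}}{|\det G(k\vec\theta)|^{1/4}}\exp\Big(\frac{\epsilon_nn}{\pi k}\,\cV\big(\tfrac kn(\vec b^n+\hf)\big)\Big),$$
where the constants $C_n>0$ are explicit and take finitely many values.
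\item If $\cV(k\vec\theta)=0$, then $\limsup\Gamma_n\le0$. One can add $\pm\hf$ to three entries of some of the $\vec b^n$ so that $\Gamma_n\to0$.
\end{enumerate}
\end{teo}

For $k=1$ this gives the growth rate in Question \ref{que} for all $\vec\theta$, with one reservation: in case (3) we do not prove the lower bound without shifting the colors. Already for Racah sums with two terms, this asks for a subexponential lower bound on certain nonzero sums of a bounded number of roots of unity. We know of no such bound (see \cite{Ch}).

The sign is not determined by the geometry, as the following consequence shows.

\begin{teo}\label{teo:compact}
Let $k=1$, let $T$ be a compact hyperbolic tetrahedron with dihedral angles $\alpha_e$, and let $\theta_e=m_e+\hf-\frac{\alpha_e}{2\pi}$. Then $\Gamma_n\to-2\Vol(T)$ if $\vec m=0$, while $\Gamma_n\to2\Vol(T)$ if $\vec m=(3,\frac52,\frac32,1,\frac32,\frac52)$.
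\end{teo}

The main tool is a reciprocity law, valid for all colors and all real $N>0$ (Theorem \ref{teo:rec}). It writes $J(\vec b)$ at $q=e^{2\pi i/N}$ as a sum of two terms. Each is the product of a Racah polynomial at $\tilde q=e^{2\pi iN}$, with colors close to $\vec b/N$, and of a function analytic in $N$. The polynomials carry the cancellations. Of the two analytic functions, one grows and the other decays at the rate of the volume.

This is a quantum modularity statement in the spirit of Zagier \cite{Za}; the corresponding law for quantum factorials is due to Bettin and Drappeau \cite{BD}. Our analytic function is the $6j$-symbol of the modular double, in the form given by Teschner and Vartanov \cite{TV}. Its difference equations belong to the theory of \cite{Ru2,BRS}, and its saddle point analysis for hyperideal tetrahedra is carried out in \cite{LMSWY,MeY}. The $D_6$ symmetry which organizes the argument is that of Doyle and Leibon \cite{DL}.

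\medskip
{\bf Notation.} We put $q^{1/2}=e^{\pi i/N}$, $\{u\}=2\sin(\pi u/N)$ and $\langle u\rangle=2\sin(\pi Nu)$. A tilde means that $\{\,\}$ is replaced by $\langle\,\rangle$. The order and the leading coefficient of $J$ are defined through $J^2$, so the order may be a half-integer. For a $6$-tuple, $T_1,\dots,T_4$ are the sums of its entries at the four vertices, and $Q_1,Q_2,Q_3$ are the sums over two pairs of opposite edges. Dihedral angles are internal, $0\in\mn$, and $\Lambda$ is the Lobachevsky function.

\section{The volume function and a fundamental domain}
This section contains the geometry. We introduce coordinates on the space of $6$-tuples, recall the volume formula, and locate the critical points which enter it.

\subsection{Frames}
Let $\cM$ be the $6$-dimensional vector space of real $4\times4$ matrices of the form
$$x_{ij}=l_j-r_i+\hf,\qquad\textstyle\sum r_i-\sum l_j=2,$$
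and let $\cL\subset\cM$ consist of the matrices with entries in $\hf+\mz$. A $6$-tuple $\vec\theta$ gives the matrix $w(\vec\theta)\in\cM$ with entries $Q_j-T_i$ for $j\le3$, and $-T_i$ in the fourth column, which we call the \emph{special line}. A \emph{wall} of $\cM$ is a hyperplane on which some entry lies in $\hf+\mz$.

A \emph{frame} is a renumbering of the rows and of the columns, possibly followed by a transposition. In a frame we use the coordinates
$$(x_1,\dots,x_6)=(x_{14},x_{24},x_{34},-x_{41},-x_{42},-x_{43}),$$
and we put $\sigma=\hf\sum x_i$, $y_i=\frac\sigma2-x_i$ and $\delta=(1,\dots,1)$. The other ten entries are constant along $x+\mr\delta$, and we call them \emph{transverse}. Up to sign they are the forms $\tau_{abc}=x_a+x_b+x_c-\sigma$, with $x_{44}=\tau_{123}$. So permuting the six coordinates permutes the sixteen entries up to sign, and preserves $\cL$. Let
$$\cA=\{\xi:\ \xi_1\le\dots\le\xi_6,\quad y_5+y_6=\xi_4+\xi_{44}\ge0,\quad y_1+y_2=\xi_3-\xi_{44}\le1\}.$$
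This is an alcove of the root system $D_6$. It is preserved by the involution $\check\xi=(1-\xi_6,\dots,1-\xi_1)$, which does not change $\xi_{44}$.

\begin{lemma}\label{lem:alcove}
(a) For every $u\in\cM$ there are a frame and $v\in\cL$ such that $u-v$ lies in $\cA$ after a permutation of the coordinates. The transposed frame has the same property.

(b) On $\cA$ we have $-\hf\le\xi_i\le\frac32$, $\xi_6-\xi_1\le1$, $-\frac34\le\xi_{44}\le0$, and $|\xi_{ij}|\le\hf$ for $i,j\le3$. If $\xi_{44}<-\hf$ then $\xi_3<\hf<\xi_4$. If $\xi_1=-\hf$ then $y=(1,0,\dots,0)$.
\end{lemma}
\begin{proof}
Up to sign, the entries are the forms $\hf\sum\pm y_i$ with an odd number of minus signs. Hence $\sum x_{ij}^2=4\sum y_i^2$, and in the coordinates $y$ the integer matrices form the lattice $D_6\cup(D_6+\delta)$. Its vectors of squared length $\frac32$ are the $32$ vectors $\hf(\pm1,\dots,\pm1)$ with an even number of minus signs. These are therefore the $32$ vectors $\delta$ of the various frames.

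Take $v\in\cL$ closest to $u$, and then a frame maximizing $(u-v)\cdot\delta$. The first choice gives $y_i+y_j\le1$ and the second gives $y_i+y_j\ge0$. Transposing the frame and replacing $v$ by $v+\delta$ turns $\xi$ into $\check\xi$. This proves (a).

For (b), note that $2\xi_1\ge2y_2+(y_3+y_4)+(y_5+y_6)-1$, and that every $\tau_{abc}$ other than $\tau_{456}$ is at most $\hf(y_1+y_2-y_3+y_4-y_5-y_6)\le\hf$. The other claims follow directly from the definition and the involution.
\end{proof}

The next identity is the source of all our recurrences. Put
$$\gamma(c)=\{\sigma+1\}+\{\sigma-1\}-\sum_{i=1}^6\{\sigma-2c_i\},\qquad\sigma=\sigma(c).$$

\begin{lemma}
Let $T_1,\dots,T_4,Q_1,\dots,Q_4$ be any numbers with $\sum Q_j-\sum T_i=-2$, and let $c_{ij}=Q_j-T_i+\hf$. Then
\begin{multline}\label{eq:trig}
\{c_{44}+\hf\}\Big(\frac{\prod_{j\le3}\{Q_j-z\}}{\{z+1-T_4\}}-\frac{\prod_{i\le3}\{z-T_i\}}{\{Q_4+1-z\}}\Big)\\
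=\gamma(c)-\frac{\{z-T_4\}}{\{Q_4+1-z\}}\prod_{i\le3}\{c_i+\hf\}-\frac{\{Q_4-z\}}{\{z+1-T_4\}}\prod_{i\ge4}\{c_i-\hf\}.
\end{multline}
\end{lemma}
\begin{proof}
For generic real parameters, both sides are rational functions of $e^{2\pi iz/N}$ with the same two simple poles and the same residues. The condition on the sums makes them bounded at $0$ and $\infty$. So the identity holds with some real constant in place of $\gamma(c)$.

To find it, let $z\to-i\infty$, take real parts and expand the products of sines. Put $e=c_{44}+\hf$, $a_i=c_i+\hf$, $b_i=\hf-c_{3+i}$ and $|a|=a_1+a_2+a_3$. The result is $\chi(a)-\chi(b)$, where $\chi(a)=\sum_{i\le3}\{e-|a|+2a_i\}-\{e-|a|\}$. Since $e-|a|=-\sigma-1$ and $e-|b|=\sigma-1$, this is $\gamma(c)$.
\end{proof}

\subsection{The Murakami--Yano formula}
Let $L(u)=\pi\int_0^u\log|2\cos\pi t|\,dt=\Lambda(\frac\pi2-\pi u)$; it is odd and $1$-periodic. For $\xi\in\cM$, with $\xi_{ij}=l_j-r_i+\hf$, put
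\begin{align*}
E(\zeta)&=\prod_j2\sin\pi(\zeta-l_j)-\prod_i2\sin\pi(r_i-\zeta),\\
F(\zeta)&=\sum_jL(\zeta-l_j-\hf)+\sum_iL(r_i-\zeta-\hf)+\hf\sum_{i,j}L(\xi_{ij}).
\end{align*}
Thus $F'/\pi$ is the logarithm of the modulus of the ratio of the two products in $E$. We also need the following symmetric functions of $\xi_1,\dots,\xi_6$:
\begin{gather*}
d=4\sin\pi\sigma+2\sum_i\sin2\pi y_i,\qquad p=\prod_i2\cos\pi\xi_i,\qquad D=d^2+4p,\\
\lambda_\pm=\hf(d\pm\sqrt D),\qquad H=\hf\sum_iL(\xi_i)-\hf\sum_{\text{transverse}}L(\xi_{ij}).
\end{gather*}
In \eqref{eq:trig} take $z=N\zeta$, $T_i=N(r_i-1)$, $Q_1=N(l_1-5)-2$ and $Q_j=N(l_j+1)$ for $j>1$. Letting $N\to\infty$ we get
\begin{equation}\label{eq:classical}
\lambda-d-\frac p\lambda=\frac{-\cos(\pi\xi_{44})E(\zeta)}{2\sin\pi(\zeta-l_4)\sin\pi(r_4-\zeta)},\qquad
\lambda(\zeta)=\frac{\sin\pi(r_4-\zeta)}{\sin\pi(\zeta-l_4)}\prod_{i\le3}2\cos\pi\xi_i .
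\end{equation}

\begin{prop}\label{prop:V}
The function $E$ has two simple real zeros modulo $1$ exactly when $D>0$. Label them so that $E'(\zeta_\pm)=\pm2\pi\sqrt D$. Then $\lambda(\zeta_\pm)=\lambda_\pm$ off the walls, and $F(\zeta_-)=-F(\zeta_+)$.

Put $V=F(\zeta_-)$ if $D>0$, and $V=0$ otherwise. Then $V$ is continuous and symmetric in the six coordinates, $V(\check\xi)=-V(\xi)$, and
\begin{equation}\label{eq:schl}
(H-V)(\xi+T\delta)-(H-V)(\xi)=\pi\int_0^T\log|\lambda_+(\xi+t\delta)|\,dt .
\end{equation}
\end{prop}
\begin{proof}
We have $E=a_0+a_1\cos2\pi(\zeta-\zeta_0)$ for some real constants. Off the walls, $\lambda$ is a bijection from $\mr/\mz$ to the projective line, and differentiating \eqref{eq:classical} at a zero gives $E'=2\pi(2\lambda-d)$. Hence $a_1^2-a_0^2=D$ identically, and the first claims follow.

Write $X=e^{2\pi i\zeta}$ and $\hat u=e^{2\pi iu}$, and let $\cD$ be the Bloch--Wigner dilogarithm. Then
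$$F=\hf\sum_i\big(\cD(X/\hat r_i)-\cD(X/\hat l_i)\big)+\tfrac14\sum_{i,j}\cD(\hat r_i/\hat l_j),$$
which makes sense for all complex $X$. Write
$$\prod(X-\hat r_i)-\prod(X-\hat l_j)=\kappa X(X-X_+)(X-X_-).$$
The locus $\kappa=0$ has real codimension two, so its complement is connected. There, the formula $d\cD(z)=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$ shows that the first sum, evaluated at $X_\pm$, has differential
$$\sum_i\log|\hat r_i-X_\pm|\,d\arg\hat r_i-\sum_j\log|\hat l_j-X_\pm|\,d\arg\hat l_j .$$
Now $|\kappa(\hat r_i-X_+)(\hat r_i-X_-)|=\prod_j|\hat r_i-\hat l_j|$, and similarly for $\hat l_j$. So the two differentials add up to $-\sum d\cD(\hat r_i/\hat l_j)$, and $F(X_+)+F(X_-)$ is constant. It is odd under complex conjugation, hence zero.

As $D\downarrow0$, either the zeros merge, or $E\to0$ and then $F\to0$. So $V$ is continuous. Off the walls and where $D>0$, differentiating $H+F(\zeta_+)$ along $\delta$ gives $\pi\log|\lambda(\zeta_+)|$. Where $D\le0$ we have $|\lambda_+|^2=|p|$. This proves \eqref{eq:schl} on generic lines. It follows on all lines by continuity, because $|\lambda_+|$ is at least a constant times $|p|$.

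Adding $\delta$ changes the sign of $E$, hence that of $V$. Taking $T=1$ in \eqref{eq:schl} gives $V(\xi)=\frac\pi2\int_0^1\log|\lambda_+(\xi+t\delta)|dt$, which is symmetric. Transposition replaces $(l,r,\zeta_\pm)$ by $(-r,-l,-\zeta_\pm)$ and preserves $V$, so $V(\check\xi)=-V(\xi)$.
\end{proof}

The function $|V|$ does not depend on the frame, and is invariant under the integer matrices of $\cM$.

\begin{defi}\label{def:V}
We put $\cV(\vec\theta)=|V(w(\vec\theta)-v)|$, for any $v\in\cL$.
\end{defi}

Expanding the determinant gives $D=-16\det G(\vec\theta)$; compare \cite{MY,CM}. The function $\cV$ is even in each $\theta_e$, because this change of sign exchanges two coordinates in a suitable frame. Suppose that $\theta_e=\hf\pm\frac{\alpha_e}{2\pi}$, where the $\alpha_e$ are the angles of a compact or hyperideal tetrahedron. The theorems of Murakami--Yano \cite{MY} and Ushijima \cite{Us} state that its volume, after truncation, is $\hf|F(\zeta_+)-F(\zeta_-)|=\cV(\vec\theta)$.

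\subsection{The position of the critical points}
Put $r'=(r_1,r_2,r_3,r_4-1)$ and
\begin{align*}
\cB&=\{0\le r_i-l_j\le1\ (i\le3),\quad0\le r_4-l_j\le2\},\\
\cC&=\{r'_i\ge l_j\text{ for all }i,j\}\subset\cB .
\end{align*}
A point of $\cA$ lies in $\cB$ if $\xi_3\le\hf$. It lies in $\cC$ if $\xi_{44}\le-\hf$, and then
$$l_3\le l_2\le l_1\le l_4\le r_4'\le r_3\le r_2\le r_1 .$$
The \emph{window} of $\xi\in\cB$ is the open interval of those $\zeta$ which exceed $r'_4$ and all the $l_j$, and are smaller than all the $r_i$. On it, the eight numbers $\zeta-l_j$ and $r_i-\zeta$ lie in $(0,1)$. Let $\cG$ be the closure of the set of points of $\cB$, off the walls, at which $D>0$ and $\zeta_+$ lies in the window.

\begin{lemma}\label{lem:position}
(a) A point of $\cB$ lies in $\cG$ if $\xi_{44}\ge-\hf$, or if $E$ is negative somewhere in its window.

(b) In the interior of $\cC$, the set $\{E\le0\}$ lies, modulo $1$, between the two smallest $r'_i$ or between the two largest $l_j$.

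(c) If $\xi\in\cA\cap\cC$ and $V>0$, then $r_4'\le\zeta_-<\zeta_+\le r_3$ and $d>0$.
\end{lemma}
\begin{proof}
(a) By approximation we may assume that $\xi$ is off the walls. Then $E>0$ at the right end of the window. If $\xi_{44}>-\hf$, the left end is some $l_j$, where $E<0$.

(b) We have $E/16=\prod\sin\pi(\zeta-l_j)+\prod\sin\pi(r'_i-\zeta)$ and $\sum(r'_i-l_i)=1$. The eight points $l_j,r'_i$ cut the circle into eight arcs, and $E>0$ at these points. Both products are positive on four of the arcs. Two further arcs are those of the statement. By symmetry it remains to consider the arc between the two largest $r_i'$.

Renumber so that $r'_4$ is the largest, and put $a_j=\zeta-l_j$ and $g_i=r'_i-l_i$. The ratio $\sin\pi(u+g_i)/\sin\pi u$ decreases in $u$, and $\zeta-r'_i<a_4$. Using this at $u=a_4$, $a_4+g_1$ and $a_4+g_1+g_2$, we get
$$\prod_{i\le3}\frac{\sin\pi a_i}{\sin\pi(\zeta-r'_i)}>\frac{\sin\pi(a_4+g_1+g_2+g_3)}{\sin\pi a_4}=\frac{\sin\pi(r'_4-\zeta)}{\sin\pi a_4},$$
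that is, $E>0$. Since $\{E\le0\}$ is connected in the circle, (b) follows.

(c) Take first an interior point with $D>0$. If the zeros lie in $(l_1,l_4)$, then $F$ increases from $\zeta_-$ to $\zeta_+$, so $V<0$. If they lie in $(r_4',r_3)$, then $V>0$, and $\lambda_\pm>0$ by \eqref{eq:classical}. Now pass to the limit; $d$ cannot vanish, because $p\le0<D$.
\end{proof}

\begin{lemma}\label{lem:sign}
Let $\xi\in\cA$. If $\xi_3\ge\hf$ or $\xi_4\le\hf$, then $d\ge0$. If $\xi_{44}\ge-\hf$, $D>0$ and $\xi\ne0,\delta$, then $d>0$.
\end{lemma}
\begin{proof}
Put $a_j=\pi(y_{2j-1}+y_{2j})\in[0,\pi]$ and $m_j=\pi(y_{2j-1}-y_{2j})\ge0$. Then
$$\tfrac14d=\sin(a_1+a_2+a_3)+\sum_j\sin a_j\cos m_j .$$
We have $m_1\le a_1-a_2-m_2$ and $m_3\le a_2-a_3-m_2$. Replacing $m_1$ and $m_3$ by these bounds gives
$$\tfrac14d\ge4\sin a_2\cos\pi\xi_3\cos\pi\xi_4+2\sin(a_1-a_2+a_3)\cos^2\tfrac{a_1-a_3-m_2}2 .$$
Under the first hypothesis both terms are nonnegative. Suppose moreover that $d=0<D$. Then $p>0$, so $\sin a_2=0$. If $a_2=0$, then $a_3=m_2=0$ and $a_1=2\pi\xi_3\ne\pi$, so the second term forces $\xi=0$. Symmetrically, $a_2=\pi$ gives $\xi=\delta$.

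There remains the case $\xi_3<\hf<\xi_4$ of the second claim. Here $p\le0$, so $d\ne0$. At nearby points of $\cB$ which are off the walls and have $\xi_{44}>-\hf$, the zero $\zeta_+$ lies in the window. There $\lambda_+>0$ and $\lambda_+\lambda_-=-p>0$, so $d>0$.
\end{proof}

\section{A reciprocity law}
Here we show that the $6j$-symbol is a special value of a function which satisfies two recurrences, with steps $1$ and $N$. The second recurrence brings this value back to $N\cA$.

\subsection{Quantum objects}
Put $\{m\}!=\{1\}\cdots\{m\}$ for $m\ge0$, and $\{-m\}!=(-1)^m/\{m-1\}!$ for $m\ge1$. For $u\in\hf+\mz$ let $f(u)=\{u-\hf\}!$, so that $f(u)f(-u)=\pm1$.

A $6$-tuple $\vec b$ is \emph{admissible} if the matrix $c=w(\vec b+\hf)$ lies in $\cL$ and is positive outside the special line. These are the usual parity conditions and triangle inequalities. The special line is then negative. We use the same word for $c$. With $Q_4=-2$ we have $c_{ij}=Q_j-T_i+\hf$, and, up to a fourth root of unity, the symbol of \cite{Co} is
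\begin{equation}\label{eq:racah}
J=\{1\}\,\Sigma\prod_{i,j}f(c_{ij})^{1/2},\qquad
\Sigma=\sum_{z=\max T_i}^{\min(Q_1,Q_2,Q_3)}\ \prod_{i=1}^4\frac1{\{z-T_i\}!\,\{Q_i-z\}!}.
\end{equation}
Each term of $\Sigma/\{1\}$ is, up to sign, a quantum integer times a quantum multinomial coefficient. From $z$ to $z+1$ its degree in $q^{1/2}$ increases by $2\sum_{j\le3}(Q_j-z)-2$, which is positive and even. Hence, up to a sign and a power of $q^{1/2}$, the function $\Sigma/\{1\}$ is a monic polynomial $P\in\mz[q]$ with $P(0)=1$. In particular $J\ne0$.

A frame is \emph{standard} if the special line is one of the first three columns, or is the fourth row. Every frame is standard or has a standard transpose. In a standard frame $c_1,c_2,c_3$ are positive; let $a$ be the index of a smallest one. Given $a$, define $K(u)$ for all $u\in\cL$ with $u_a\ge-\hf$ as follows: $K(u)=0$ if $u_a=-\hf$, $K(u)=1$ if $u_a=\hf$, and
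\begin{equation}\label{eq:K}
K(u+\delta)=\gamma(u)K(u)-\prod_{i=1}^6\{u_i-\hf\}\,K(u-\delta).
\end{equation}
Below, $\omega$ runs through the sixteen linear forms $x_1,\dots,x_6$ and $\tau_{aij}$. They are the entries of row $a$ and of column $4$, together with the negatives of the other nine entries. Their sum is $6x_a$, and exactly seven of them are negative at $c$.

\begin{lemma}\label{lem:K}
If $c$ is admissible, then $J^2=\pm\{1\}^2K(c)^2/\prod_\omega f(\omega(c))$. If moreover $c+\delta$ is not admissible, then $K(c+\delta)=0$.
\end{lemma}
\begin{proof}
Extend the sum $\Sigma$ to all $z$, letting the seven non-special reciprocal factorials vanish at negative integers. Multiply \eqref{eq:trig} by the summand, absorbing the two denominators into the factorials. The left side telescopes, so
\begin{equation}\label{eq:Sigma}
\prod_{i\le3}\{c_i+\hf\}\,\Sigma(c+\delta)=\gamma(c)\Sigma(c)-\prod_{i\ge4}\{c_i-\hf\}\,\Sigma(c-\delta),
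\end{equation}
where $\Sigma=0$ at non-admissible neighbors. This relation is unchanged by transposition. Thus $f(c_1)f(c_2)f(c_3)\Sigma$ satisfies \eqref{eq:K}. Subtracting $\delta$ preserves admissibility until $c_a=\hf$. There the sum has a single term, and the formula is read from \eqref{eq:racah}.
\end{proof}

\subsection{The kernel}
Put $\Omega=\frac{N+1}2$. The double sine function is defined for $|\re z|<\Omega$ by
$$\log s(z)=\int_0^\infty\Big(\frac{2z}{Nu}-\frac{\sinh zu}{2\sinh(u/2)\sinh(Nu/2)}\Big)\frac{du}u .$$
We use the following standard facts \cite{Ru1}. The function is meromorphic in $z$ and $N$, and is invariant under $(z,N)\mapsto(z/N,1/N)$. Its zeros are $\Omega+\mn+N\mn$, and its residue at $-\Omega$ is $\sqrt N/2\pi$. Moreover
$$s(z)s(-z)=1,\qquad\frac{s(z+\hf)}{s(z-\hf)}=2\cos\frac{\pi z}N,\qquad\frac{s(z+\frac N2)}{s(z-\frac N2)}=2\cos\pi z .$$
It follows that, for $u,u'\in\hf+\mz$ of the same sign,
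\begin{equation}\label{eq:fact}
f(u)=\pm N^{\operatorname{sgn}(u)/2}\,\tilde f(u')\,s(u-Nu').
\end{equation}

For $x\in\cM\otimes\mathbb C$ write $x_{ij}/N=l_j-r_i+\hf$. Put $\beta_j=N(l_j+\hf)+\frac14$ and $\eta_i=N(r_i-\hf)-\frac14$, so that $\beta_j-\eta_i=x_{ij}+\Omega$. Define
$$g(z)=\prod_{i=1}^4s(z-\beta_i)s(\eta_i-z),\qquad I(x)=\int g(z)\frac{dz}{i\sqrt N},\qquad\Psi(x)=I(x)\prod_{i\le3}s(x_i).$$
The contour runs upwards. It separates the \emph{left poles} $Nl_j-\frac14-\mn-N\mn$ from the \emph{right poles} $Nr_i+\frac14+\mn+N\mn$, and $g$ decays exponentially along it.

The integral is meromorphic in $(x,N)$. It has at most simple poles along the hypersurfaces $x_{ij}\in\Omega+\mn+N\mn$, where the contour is pinched (see \cite{Ru2,BRS}). So $\Psi$ is holomorphic when the coordinates have real parts larger than $-\Omega$ and the transverse entries have real parts smaller than $\Omega$.

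We need one known evaluation, the hyperbolic Saalsch\"utz integral \cite{FKV,Vo}. If $\sum_{i\le3}(\beta_i-\eta_i)=4\Omega$, then
\begin{equation}\label{eq:saal}
\int\prod_{i=1}^3s(z-\beta_i)s(\eta_i-z)\frac{dz}{i\sqrt N}=\prod_{i,j\le3}s(\eta_i-\beta_j+\Omega).
\end{equation}
Let $\Theta$ be the product of the $s(x_{ij})$ over the transverse entries. Write $\check x=(N-x_6,\dots,N-x_1)$, and put
$$d_N(x)=\{\sigma+1\}+\{\sigma-1\}+\sum_i\{\sigma-2x_i\},\qquad p_N(x)=\prod_i2\cos\tfrac\pi N(x_i-\hf).$$

\begin{prop}\label{prop:kernel}
With $\Psi^*(x)=p_{1/N}(x/N)\Psi(x-N\delta)$, we have
\begin{gather}
\Psi(x+\delta)=d_N(x)\Psi(x)+p_N(x)\Psi(x-\delta),\label{eq:rec1}\\
\Psi(x+N\delta)=d_{1/N}(x/N)\Psi(x)+\Psi^*(x),\qquad\Psi^*(x)=\Psi(\check x)\prod_is(x_i),\label{eq:recN}\\
\Psi(x+\delta)\Psi(\check x)+\Psi(x)\Psi(\check x+\delta)-d_N(x)\Psi(x)\Psi(\check x)=\Theta^{-1}.\label{eq:cas}
\end{gather}
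On the hyperplane $x_a=\Omega$ the value of $\Psi$ is
$$\Psi^0=\frac1{s(x_{44})\prod_{j\le3}s(x_{aj})}\quad(a\le3),\qquad\Psi^0=\prod_{i,j\le3,\ j\ne a-3}\frac1{s(x_{ij})}\quad(a\ge4).$$
In both cases $\Theta\cdot(\Psi^0)^2=\prod s(\tau_{aij})^{-1}$.
\end{prop}
\begin{proof}
Apply \eqref{eq:trig} with $T_i=\eta_i+\hf-\frac N2$ and $Q_j=\beta_j-\hf+\frac N2$, after subtracting $6N$ from $Q_1$. Under $z\mapsto z+1$ and $x\mapsto x\pm\delta$, the function $g$ changes by the same factors as the summand of \eqref{eq:racah}. So $g$ times the left side of \eqref{eq:trig} is a difference $\Xi(z+1)-\Xi(z)$. Here $\Xi$ is an exponentially decaying integrand of the same kind as $g$, so the difference has integral zero. This gives \eqref{eq:rec1}.

The invariance under $(x,N)\mapsto(x/N,1/N)$ gives the first half of \eqref{eq:recN}. The substitution $z\mapsto-z$ gives $I(x-N\delta)=I(\check x)$, and hence the second half.

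For $a\le3$, the value $\Psi^0$ is the residue at the pinch $z=\beta_4-\Omega=\eta_a+\Omega$. For $a\ge4$, two factors of $g$ cancel and \eqref{eq:saal} applies.

Note that $d_N(\check x)=d_N(x)$ and $p_N(\check x)=p_N(x+\delta)$. By \eqref{eq:rec1} and \eqref{eq:recN}, the left side of \eqref{eq:cas} equals
\begin{multline*}
\Psi(x+\delta)\Psi(\check x)+p_N(\check x)\Psi(x)\Psi(\check x-\delta)\\
=\frac{\Psi(x+\delta)\Psi(x+N\delta)+\Psi(x)\Psi(x+\delta+N\delta)}{\prod s(x_i)}.
\end{multline*}
Adding $N\delta$ changes the sign of $d_N$ and preserves $p_N$. So \eqref{eq:rec1} shows that the last expression has period $\delta$, and by symmetry it also has period $N\delta$. For irrational $N$, and then for all $N$, it is therefore constant along $x+\mathbb C\delta$. At $x_1=\Omega-1$ we have $p_N(\check x)=0$. What remains is the product of the values $\Psi^0$ at $x+\delta$ (with $a=1$) and at $\check x$ (with $a=6$), which is $\Theta^{-1}$.
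\end{proof}

\subsection{The law}
\begin{defi}\label{def:red}
Let $c$ be admissible and let $N>0$. A \emph{reduction} of $(c,N)$ consists of a standard frame, a matrix $v\in\cL$, and a permutation of the coordinates which puts $x=c-Nv$ in $N\cA$. One exists by Lemma \ref{lem:alcove}. We break ties in the choice of $a$ by minimizing $v_a$. Since $|x_i-x_j|\le N$, we then have $v_a=\min(v_1,v_2,v_3)$.

From now on the permutation is applied to $c$, $v$, $x$ and $a$; this affects neither $K$ nor Lemma \ref{lem:K}. The reduction has \emph{type I} if $x_{44}\ge-\frac N2$, and \emph{type II} otherwise. Its \emph{data} are the frame, the permutation, $v$, $a$, the type, and the set of indices $i$ with $x_i>\frac N2$.
\end{defi}

Put $\bar x_i=x_i-N$ when $x_i>\frac N2$, and $\bar x_{44}=x_{44}+N$ in type II. Leave the other entries unchanged. All the barred numbers lie in $[-\frac N2,\frac N2]$. Write $\overline{\omega(x)}=\omega(c)-N\hat\omega$; then $\hat\omega\in\hf+\mz$ has the sign of $\omega(c)$. Define
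\begin{gather*}
S=\prod_is(\bar x_i),\qquad U=\Big(S^{-1}\prod_{\text{transverse}}s(\bar x_{ij})\Big)^{1/2},\qquad\Psi^\dagger=S\,\Psi(\check x),\\
A=\tilde K(v+\delta),\qquad B=\tilde K(v)\prod_{x_i>N/2}\langle v_i+\hf\rangle,\qquad M=\langle h\rangle^{-2\iota}\prod_\omega\tilde f(\hat\omega)^{-1}.
\end{gather*}
Here $h=v_{44}-\hf$, while $\iota=1$ if the type is II and $a\le3$, and $\iota=0$ otherwise. We have $v_a\ge-\hf$ because $x_a\le\frac{3N}2$, so $A$ and $B$ are defined.

When $v$ and $v+\delta$ are admissible, Lemma \ref{lem:K} shows that $A$ and $B$ are, up to explicit factorials, $6j$-symbols at $\tilde q=e^{2\pi iN}$.

\begin{teo}[Reciprocity]\label{teo:rec}
Put $\varepsilon=-(-1)^{\sigma(c)}\prod_{x_i>N/2}(-1)^{c_i-1/2}$. Up to a fourth root of unity,
\begin{equation}\label{eq:law}
J(\vec b)=\frac{\{1\}}{\sqrt N}\sqrt M\;U\,\big(A\,\Psi(x)+\varepsilon B\,\Psi^\dagger\big).
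\end{equation}
With $c$ and the data held fixed, this is an identity between functions of $N$ near the given value. There $\Psi(x)$, $\Psi^\dagger$ and $U^{\pm1}$ are analytic.
\end{teo}
\begin{proof}
For $c,u\in\cL$ and $x=c-Nu$, and with $e=-(-1)^{\sigma(c)}$, we have
\begin{align*}
d_N(x)&=(-1)^{\sigma(u)}\gamma(c),&p_N(x)&=-\textstyle\prod\{c_i-\hf\},\\
d_{1/N}(x/N)&=e\,\tilde\gamma(u),&p_{1/N}(x/N)&=-\textstyle\prod\langle u_i+\hf\rangle .
\end{align*}
Let $u$ descend from $v$ by steps of $\delta$ until $u_a=-\hf$, and put
$$Z(u)=\tilde K(u+\delta)\Psi(c-Nu)+e\,\tilde K(u)\Psi^*(c-Nu).$$
All these terms are analytic in $N$, and $Z(v)=A\Psi(x)+\varepsilon B\Psi^\dagger$. By \eqref{eq:recN} and \eqref{eq:K}, $Z(u-\delta)=eZ(u)$.

At the last step $Z(u)=\Psi(c-Nu)$, and the $a$-th coordinate of $c-Nu$ is $\Omega+(c_a-\hf)$. Since $p_N$ vanishes on $x_a=\Omega$, the recurrence \eqref{eq:rec1} started from that hyperplane gives $\Psi(c-Nu)=\pm K(c)\Psi^0$. Thus
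\begin{equation}\label{eq:Z}
\pm K(c)\Psi^0=A\Psi(x)+\varepsilon B\Psi^\dagger .
\end{equation}
In type II we have $s(\bar x_{44})=\pm\langle h\rangle s(x_{44})$. So Lemma \ref{lem:K}, the value of $\Psi^0$ and \eqref{eq:fact} turn \eqref{eq:Z} into \eqref{eq:law}, provided that $h\ne0$ when $\iota=1$.

Suppose that $\iota=1$ and $h=0$. Then one form $\omega=\tau_{aij}$ is negative at $c$ and positive at $v$. The other nine transverse entries have the same sign at $c$ and at $v$, because their modulus at $x$ is at most $\frac N2$. Undo the permutation and take $a=1$, so that $v_{1j}\le v_{ij}$ for $i\le3$. There are three cases.
\begin{itemize}
\item If $\omega=x_{1j}$ with $j\le3$, then column $j$ is special, and $v_{2j}>0$ is a second change of sign.
\item If $\omega=-x_{ij}$ with $i\in\{2,3\}$, then $v_{1j}<0$ is a second change of sign.
\item If $\omega=x_{44}$, then the fourth row is special, and $v_{44}=-v_{11}-v_{22}-v_{33}<0$.
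\end{itemize}
Each case is contradictory.
\end{proof}

We record the analogue of \eqref{eq:Z} for $c+\delta$, with the same $v$. Put $\Psi_1=\Psi(x+\delta)$ and $\Psi_1^\dagger=S\big(d_N(x)\Psi(\check x)-\Psi(\check x+\delta)\big)$. The same proof and \eqref{eq:cas} give
\begin{equation}\label{eq:Z1}
\pm K(c+\delta)\Psi^0=A\Psi_1+\varepsilon B\Psi_1^\dagger,\qquad\Psi^\dagger\Psi_1-\Psi_1^\dagger\Psi(x)=S/\Theta .
\end{equation}

In type II the last determinant vanishes with $\langle h\rangle$, so we need another solution of \eqref{eq:rec1}. Define $\Psi^\perp$ like $\Psi$, with $g(z)$ multiplied by $\tan\pi(z-\eta_4+\frac N2)$. The new poles $z_j=Nr_4'+\frac14+j$, $j\in\mn$, count as right poles. The tangent is $1$-periodic, so $\Psi^\perp$ satisfies \eqref{eq:rec1}. It is holomorphic under the conditions given for $\Psi$, together with $\re x_{4j}<\Omega-N$ for all $j$.

In type II, $\Psi^\dagger=I(x-N\delta)\prod_{i\le3}s(x_i)$. The integrand of $I(x-N\delta)$ is $g(z)$ multiplied by $\cos\pi(z-\beta_4+\frac N2)/\cos\pi(z-\eta_4+\frac N2)$. Therefore
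\begin{equation}\label{eq:rot}
\Psi^\dagger=\cos\phi\;\Psi(x)+\sin\phi\;\Psi^\perp(x),\qquad\phi=\pi(x_{44}+\Omega),
\end{equation}
and the same relation links $\Psi^\dagger_1$, $\Psi_1$ and $\Psi^\perp_1=\Psi^\perp(x+\delta)$. For $x=c-Nv$ we have $\varepsilon\cos\phi=\cos\pi Nh$. Since $s(\bar x_{44})=2\sin\phi\;s(x_{44})$, we also obtain, for generic $x$ and hence for all $x$ of type II,
\begin{equation}\label{eq:cas2}
\Psi^\perp(x)\Psi_1-\Psi^\perp_1\Psi(x)=2U^{-2}.
\end{equation}

\section{The asymptotics of $6j$-symbols}
We now estimate the analytic factors of \eqref{eq:law} on the whole closed alcove, and deduce Theorem \ref{teo:main}. Contour integrals give upper bounds, and the identities \eqref{eq:cas} and \eqref{eq:cas2} turn them into lower bounds.

Throughout, $N\to\infty$ along a real sequence, $x$ is real and $x/N\to\xi$. The functions $H,V,D$ are evaluated at $\xi$ unless otherwise stated. We write $X\preceq u$ if $\limsup\frac\pi N\log|X|\le u$, and $X\approx u$ if $\frac\pi N\log|X|\to u$. We put $\|X(x)\|=\max(|X(x)|,|X(x+\delta)|)$.

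By \eqref{eq:rot}, applied to $x$ or to $\check x$, the bracket in \eqref{eq:law} equals $\pm R_+\Phi_+\pm R_-\Phi_-$, with the following notation.
$$\begin{array}{l|cc|cc}
&R_+&\Phi_+&R_-&\Phi_-\\\hline
\text{type I},\ V\ge0&B&\Psi^\dagger&A&\Psi(x)\\
\text{type I},\ V<0&A&\Psi(x)&B&\Psi^\dagger\\
\text{type II},\ V\ge0&B\sin\pi Nh&\Psi^\perp(x)&A+B\cos\pi Nh&\Psi(x)\\
\text{type II},\ V<0&A\sin\pi Nh&S\Psi^\perp(\check x)&B+A\cos\pi Nh&\Psi^\dagger
\end{array}$$
The $R_\pm$ are trigonometric polynomials in $\pi N$, determined by the data and the sign of $V$. The rule announced in Theorem \ref{teo:main} is this: reduce $c=w(\vec b^n+\hf)$ at $N=n/k$; then
\begin{equation}\label{eq:rule}
\epsilon_n=+1\quad\text{if and only if}\quad\ord_{N=n/k}R_+\le\ord_{N=n/k}R_- .
\end{equation}
The zero function has infinite order.

\begin{prop}\label{prop:asym}
Let $x\in N\cA$ be of a fixed type.
\begin{enumerate}
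\item If $V=0$, then $\|\Psi(x)\|\preceq H$. Also $\Psi^\dagger,\Psi^\dagger_1\preceq H$ in type I, and $\|\Psi^\perp(x)\|\preceq H$ in type II.
\item If $V\ne0$, then $\Phi_\pm\approx H\pm|V|$.
\item If $V\ne0$ and $\xi$ is off the walls, then $|\Phi_\pm|\sim D^{-1/4}\exp\big(\frac N\pi(H\pm|V|)(x/N)\big)$, with an extra factor $2$ for $\Phi_+$ in type II.
\end{enumerate}
\end{prop}

\subsection{Estimates for the kernel}
On the strip $|\re u|\le\hf$ let $\ell(u)=\pi\int_0^u\log(2\cos\pi t)\,dt$. We extend $L$, and with it $F$, by $L=\re\ell$. The integral defining $\log s(z)$ becomes $\frac N\pi\ell(z/N)$ when $2\sinh(u/2)$ is replaced by $u$. Hence
\begin{equation}\label{eq:stirling}
\log s(z)-\frac N\pi\ell\Big(\frac zN\Big)=\int_0^\infty\frac{\sinh zu}{\sinh(Nu/2)}\Big(\frac1u-\frac1{2\sinh(u/2)}\Big)\frac{du}u .
\end{equation}
The real part of the right side has modulus at most $\hf\log2$ on the whole strip $|\re z|\le\frac N2$. The right side is $O(1/N)$ when $z/N$ stays in a compact subset of the open strip. In particular $U\approx-H$ and $S\approx H(\xi)-H(\check\xi)$, and off the walls the corresponding asymptotic equivalences hold at $x/N$.

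\begin{lemma}\label{lem:vertical}
If $D>0$ and $\zeta_+$ lies in the window, then $F(\zeta_++it)$ is a strictly decreasing function of $|t|$, equal to $-2\pi^2|t|+O(1)$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_8\in(0,1)$ be the numbers $\zeta_+-l_j$ and $r_i-\zeta_+$. Their sum is $2$, and $\sum\cot\pi u_j>0$ because $E'(\zeta_+)>0$. For $t>0$ the derivative of $F(\zeta_++it)$ is $-\pi\sum\chi(\cot\pi u_j)$, where $\chi(b)=\arctan(b\tanh\pi t)$. It tends to $-2\pi^2$ exponentially fast. The function $\chi$ is odd and increasing, and it is concave, hence subadditive, on $[0,\infty)$. At most three of the $u_j$ exceed $\hf$.

If at most one does, subadditivity shows that $\sum\chi(\cot\pi u_j)>0$.

Suppose that two do, say $1-e$ and $1-e'$ with $e\le e'$. The other six add up to $e+e'$, so at least two of them are at most $e'$. Their cotangents can thus be split into two groups, with sums $b,b'\ge\cot\pi e'$ and $b+b'>\cot\pi e+\cot\pi e'$. Concavity gives $\chi(b)+\chi(b')>\chi(\cot\pi e)+\chi(\cot\pi e')$, and subadditivity concludes.

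If three do, say $1-e,1-e',1-e''$, then each of the other five is smaller than $e+e'+e''-1<\min(e,e',e'')$, and the sum is again positive.
\end{proof}

If moreover $\xi$ is off the walls, the saddle point method applies on the vertical line through $N\zeta_+(x/N)$. Let $\Pi$ be the common value of the two products in $E(\zeta_+)$. By \eqref{eq:stirling}, the shifts by $\frac14$ in $g$ contribute the amplitude $\Pi^{-1/2}$, and $F''(\zeta_+)=2\pi^2\sqrt D/\Pi$. Therefore
\begin{equation}\label{eq:saddle}
\Psi(x)\sim D^{-1/4}\exp\big(\tfrac N\pi(H-V)(x/N)\big),\qquad\Psi(x+\delta)/\Psi(x)\to\lambda_+ .
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $T>0$, and let $m=TN+o(N)$ be an integer.

(a) If $X$ satisfies \eqref{eq:rec1} and $\|X(x-m\delta)\|\preceq u$, then
$$\|X(x)\|\preceq u+\pi\int_0^T\log\max_\pm|\lambda_\pm(\xi-t\delta)|\,dt .$$

(b) Suppose that $D>0$, and that either $d>0$, or $\xi=\delta$ and $x\in N\cA$. Suppose that $\|\Psi(x)\|\approx H-V$, and that $\|\Psi(x-m\delta)\|\preceq(H-V)(\xi-T\delta)$ for all small $T$. Then $\Psi(x+\delta)/\Psi(x)\to\lambda_+$, and so $\Psi(x)\approx H-V$.
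\end{lemma}
\begin{proof}
(a) The transfer matrices converge uniformly to a continuous family with eigenvalues $\lambda_\pm$. Fix $\kappa>0$. Near each matrix of the family there is a norm in which the operator norm exceeds the spectral radius by at most $\kappa$. Cut $[0,T]$ into finitely many corresponding pieces, multiply, and let $\kappa\to0$.

(b) Write $X_j=\Psi(x+(j-m)\delta)$, so that $X_{j+1}=d_jX_j+p_jX_{j-1}$. Put $t_0=\lambda_+(\xi)$ and $t_j=d_j+p_j/t_{j-1}$. Then
$$X_{m+1}-t_mX_m=(X_1-t_0X_0)\prod_{j=1}^m(-p_j/t_{j-1}).$$
We claim that $t_j=\lambda_+(\xi)+O(T)$, and that the product is exponentially smaller than $\exp\big(N\int_0^T\log\lambda_+(\xi-t\delta)dt\big)$. By \eqref{eq:schl}, the claim gives $X_{m+1}-t_mX_m=o(\|\Psi(x)\|)$. Letting $T\to0$ then finishes the proof.

If $d>0$, the claim holds because $\lambda_+>|\lambda_-|$, so that $\lambda_+$ is an attracting fixed point of $t\mapsto d+p/t$.

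If $\xi=\delta$, then $p_j=64+O(T)$. Moreover $d_j=4\cos\frac\pi N\sin(\pi\sum y_i)+2\sum\sin2\pi y_i$, where the $y_i$ belong to the point $(\check x+(m-j)\delta)/N$. They are small and have nonnegative sums in pairs, so $d_j\ge0$. The maps $t\mapsto d_j+p_j/t$ are then $1$-Lipschitz in $\log t$, and their positive fixed points have total variation $O(T)$. This bounds $t_j$. Finally $t_jt_{j-1}\ge p_j$, so the product is $O(\prod\sqrt{p_j})$, whereas $\lambda_+>\sqrt p$ on the open segment.
\end{proof}

\begin{lemma}\label{lem:upper}
(a) Suppose that $\xi\in\cG$, that all $x_i\ge-\frac N2$, and that the transverse entries of $x$ are at most $\frac N2$. Then $\|\Psi(x)\|\preceq H-V$.

(b) If $x\in N\cC$, then $\|\Psi(x)\|\preceq H+|V|$ and $\|\Psi^\perp(x)\|\preceq H+|V|$.
\end{lemma}
\begin{proof}
(a) Passing to the limit in Lemma \ref{lem:vertical}, we find $\zeta_+$ with all eight $u_j$ in $[0,1]$ and with $F(\zeta_++it)\le F(\zeta_+)=-V$. Suppose that $\re z=N\zeta_++o(N)$ and that $z$ stays at a fixed distance from the poles. Then \eqref{eq:stirling} and the functional equation of step $N$ give
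$$\frac\pi N\log\Big|g(z)\prod_{i\le3}s(x_i)\Big|\le H+F(\zeta_++it)+o(1+|t|),\qquad t=\im z/N .$$
Take as contour a line $\re z=N\zeta_++O(1)$ which keeps away from the poles. Add the boundary of a small fixed neighborhood of the $o(N)$ poles lying on the wrong side of the line. This proves the bound, provided that the left poles stay at a fixed distance from the right poles.

The hypotheses guarantee this, unless $x_i-\Omega$ is close to an integer for some $i\le3$. We therefore apply the estimate at $x+u\delta$, with $u$ on a circle around $0$ or $1$. Its radius is chosen in $[\frac18,\frac14]$ so as to keep away from these values. The maximum principle concludes.

(b) Let $\cC^+$ be the closure of the set of interior points of $\cC$ with $D>0$, and suppose first that $\xi\in\cC^+$. Both integrands are bounded by $2e^{\pi|\im z|}|g_0(z)|$, where $g_0$ is $g$ with $r$ replaced by $r'$. This majorant and $F$ are symmetric under permutations of the $r'_i$, and under the reflection which exchanges $l$ and $r'$.

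By Lemma \ref{lem:position}(b) we may thus assume that $\xi$ is a limit of points at which both zeros of $E$ lie in the window, and the window starts at $r'_4$. Use the contour of (a), now also encircling the poles $z_j$ to the left of the line. The line contributes at most $H-|V|$. The poles contribute at most $H+\max_{[r_4',\zeta_+]}F=H+|V|$.

For a dense set of $\xi\in\cC$, the ray $\xi-t\delta$ leaves $\cC$ at a point with $p=0$ and $d\ne0$, hence with $D>0$. Taking limits, for every $\xi\in\cC\setminus\cC^+$ there is $T>0$ with $\xi-T\delta\in\cC^+$ and $D\le0$ on the segment between these points. On this segment $V=0$ and $|\lambda_+|=|\lambda_-|$. Choose $m$ with $x-m\delta\in N\cC$, and apply Lemma \ref{lem:transfer}(a) and \eqref{eq:schl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
Note first that $D>0$ implies $\xi_1>-\hf$, by Lemma \ref{lem:alcove}(b).

\emph{Type I.} We claim that $\|\Psi(x)\|\preceq H-V$. If $\xi_3\le\hf$, this follows from Lemmas \ref{lem:position}(a) and \ref{lem:upper}(a). Otherwise they apply to $x-m\delta$, with $m=\lfloor x_3-\frac N2\rfloor$. The segment from there to $x$ stays in $N\cA$, since $x_4+x_{44}\ge0$ along it. On the limiting segment $d\ge0$, by Lemma \ref{lem:sign}. So Lemma \ref{lem:transfer}(a) and \eqref{eq:schl} prove the claim.

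The claim also holds for $\check x$, which gives (1). The two exponents add up to $H(\xi)+H(\check\xi)$, which is the exponent of $\Theta^{-1}$. Hence \eqref{eq:cas} forces $\|\Psi(x)\|\approx H-V$, and similarly for $\check x$.

Let $V\ne0$, so that $D>0$. If $\xi=0$ we use \eqref{eq:saddle}. Otherwise the proof of the claim applies to $x-m\delta$ for all small $T$, and Lemma \ref{lem:sign} allows us to use Lemma \ref{lem:transfer}(b). Doing this for $x$ and for $\check x$ proves (2).

Off the walls, one of $\xi_3$ and $\check\xi_3$ is smaller than $\hf$, so \eqref{eq:saddle} applies to $x$ or to $\check x$. The limits of the ratios turn \eqref{eq:cas} into $\Psi(x)\Psi(\check x)\sim D^{-1/2}\Theta^{-1}$. This gives \eqref{eq:saddle} for the other point, and proves (3).

\emph{Type II.} Part (1) is Lemma \ref{lem:upper}(b). For the rest we may assume that $V>0$, after exchanging $x$ and $\check x$. By Lemma \ref{lem:position}(c), $d>0$ and $E$ is negative somewhere in the window. This remains true at $\xi-T\delta\in\cB$ for small $T$. So Lemma \ref{lem:upper} gives $\|\Psi\|\preceq H-V$ at all these points, and $\|\Psi^\perp(x)\|\preceq H+V$. By \eqref{eq:cas2} and Lemma \ref{lem:transfer}(b), $\Psi(x)\approx H-V$. Off the walls, \eqref{eq:saddle} applies.

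For $\Psi^\perp$, move the contour to a line $\re z=N\zeta_++o(N)$ inside $N$ times the window of $x/N$. The line contributes at most $H-V$. The poles which are crossed contribute
$$\frac2{\sqrt N}\prod_{i\le3}s(x_i)\sum_jg(z_j).$$
All these terms are positive, and the maximum of $F$ on $[r'_4,\zeta_+]$ is $F(\zeta_-)=V$. So $\Psi^\perp(x)\approx H+V$. Off the walls, Laplace's method at $\zeta_-$ gives (3), by the computation which led to \eqref{eq:saddle}.
\end{proof}

\subsection{Proof of the main theorem}
When the volume vanishes, the two terms of \eqref{eq:law} may cancel exactly. The next lemma limits the order of such a cancellation.

\begin{lemma}\label{lem:mult}
In the setting of Theorem \ref{teo:main}, $\nu_n=o(n/\log n)$.
\end{lemma}
\begin{proof}
The polynomial $P$ associated with \eqref{eq:racah} has degree $O(n^2)$, and it vanishes at $q_n$ to order $\mu=\nu_n+O(1)$. Put $m^+(P)=\int_0^1\log^+|P(e^{2\pi it})|dt$ and $f_m(t)=\sum_{j\le m}\log|2\sin\pi jt|$. By Parseval's identity,
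$$\|f_m\|_2^2=\frac{\pi^2}{12}\sum_{i,j\le m}\frac{\gcd(i,j)^2}{ij}=O(m).$$
Cut the range $m\le Cn$ into $O(n^{1/4})$ blocks of length $n^{3/4}$. The maximum of $|f_m|$ over the endpoints of the blocks has $L^2$-norm $O(n^{5/8})$. The maximum over the blocks of $\sum_j|\log|2\sin\pi jt||$ has $L^2$-norm $O(n^{7/8})$. Bounding each term of \eqref{eq:racah}, we get $m^+(P)=O(n^{7/8})$.

Define $P_n$ by $P_n(q^n)=\pm\prod_{j=1}^nP(q_n^jq)$. It is monic of the same degree as $P$, with $|P_n(0)|=1$ and $m^+(P_n)\le n\,m^+(P)$. By Galois conjugation it vanishes at $1$ to order at least $\mu\varphi(n)$, where $\varphi$ is Euler's function.

We use Mignotte's form of the Erd\H os--Tur\'an inequality (see \cite{So}). For such a polynomial, the number of zeros with argument in an arc differs from its expected value by $O(\sqrt{\deg P_n\cdot m^+(P_n)})$. Thus $\mu\varphi(n)=O(n^{31/16})$.
\end{proof}

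\begin{proof}[Proof of Theorem \ref{teo:main}]
Reduce $c=w(\vec b^n+\hf)$ at $N_0=n/k$. Since $c/N_0$ is bounded, only finitely many data occur. We may therefore assume that the data and the class of $n$ modulo $k$ are constant. Then $x/N_0$ converges to a point $\xi\in\cA$ with $|V|=\cV(k\vec\theta)$.

Under $N\mapsto N+1$, both $\tilde\gamma(v)$ and $\cos(\pi Nh)\prod_{i\ge4}\langle v_i+\hf\rangle$ are multiplied by $-(-1)^{\sigma(v)}$. It follows that $M$ and $R_\pm$ change at most by a sign. So their orders at $N_0$, and the moduli of their Laurent coefficients, do not depend on $n$.

Let $\mu$ be the smaller of the orders of $R_\pm$; it is finite because $J\ne0$. Let $\rho_\pm$ be their coefficients of order $\mu$, and put $\nu=\mu+\hf\ord M$. By Theorem \ref{teo:rec}, $J$ has order at least $\nu$ at $N_0$. Its coefficient of $(N-N_0)^\nu$ has modulus
\begin{equation}\label{eq:coef}
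C'\{1\}N_0^{-1/2}\,U\,|\rho_+\Phi_+\pm\rho_-\Phi_-|,
\end{equation}
where $C'^2$ is the modulus of the leading coefficient of $M$. Passing from the variable $N$ to $q$ multiplies this by $(N_0^2/2\pi)^\nu$.

(1) By Proposition \ref{prop:asym}(2), the number \eqref{eq:coef} is nonzero for large $n$, so it gives the leading coefficient. It is $\approx|V|$ if $\rho_+\ne0$, and $\approx-|V|$ otherwise. This is the rule \eqref{eq:rule}.

(2) The asymptotic formula follows from \eqref{eq:coef}, Proposition \ref{prop:asym}(3) and $D=-16\det G$. It remains to see that $\epsilon_n$ and $\nu_n$ do not depend on the data.

A neighborhood of $w(k\vec\theta)$ is covered by finitely many alcoves, and on each of them the data can be kept constant. Consider two alcoves with a common facet. Near $w(k\vec\theta)$, choose four consecutive points $(c+j\delta)/N_0$ on a line crossing this facet, two on each side. The outer coefficients of \eqref{eq:Sigma} are bounded away from $0$ at $q_n$. So the least order of $\Sigma$ is the same for both pairs, and the corresponding pairs of coefficients have comparable norms. The factor $J/\Sigma$ has the same order and comparable leading coefficients at the four points. Hence $\nu$ and $\epsilon$ agree for the two alcoves, and so for all of them.

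(3) In this case the $2\times2$ matrix formed by $\Phi_\pm$ and their companions with subscript $1$ has entries $\preceq H$. Its determinant is $\approx2H$, by \eqref{eq:Z1} and \eqref{eq:cas2}. So, for each large $n$, the coefficient of order $\mu$ in \eqref{eq:Z} or in \eqref{eq:Z1} has modulus $\exp(N_0H/\pi+o(n))$.

In the first case $\Gamma_n=o(1)$. In the second case $K(c+\delta)\ne0$, so $c+\delta$ is admissible. Its factorials in Lemma \ref{lem:K} differ from those of $c$ by $\prod\{c_i+\hf\}$, whose leading coefficient has modulus $n^{O(1)}$. So $\Gamma_n=o(1)$ for $c+\delta$. Adding $\delta$ changes three colors by $\pm\hf$.

For the upper bound, fix a small $\kappa>0$ and a large integer $C$. The function $Y(N)=(N-N_0)^CJ(\vec b^n)^2$ is holomorphic on $|N-N_0|\le\kappa$. Estimating \eqref{eq:racah} term by term on the boundary shows that $|Y|\le e^{O(n)}$ there. Apply Theorem \ref{teo:rec} and Proposition \ref{prop:asym}(1) at each real $N$ of the disc, where again only finitely many data occur. This gives $|Y|\le e^{o(n)}$ uniformly on the real diameter.

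By the two-constants theorem on each half disc, $|Y|\le e^{o(n)}$ on $|N-N_0|\le1/n$. Cauchy's inequality now gives $|ev_nJ|\le e^{o(n)}n^{O(1+|\nu_n|)}$, and Lemma \ref{lem:mult} concludes.
\end{proof}

\section{Applications to tetrahedra and to the Volume Conjecture}
In this last section $k=1$, and we evaluate the sign in geometric cases. Orders are taken at $N=n$, where $\tilde q=1$, so the dual symbols are the classical ones.

\subsection{Compact tetrahedra}
The function $\tilde\gamma$ is odd in $N-n$ and its linear term vanishes. So \eqref{eq:K} gives
\begin{equation}\label{eq:ordK}
\ord\tilde K(u)\ge3(u_a-\hf).
\end{equation}
Since $\ord\tilde f(u)=u-\hf\operatorname{sgn}u$ and $\sum\omega=6x_a$, Lemma \ref{lem:K} shows the following. For admissible $u\in\{v,v+\delta\}$, equality holds in \eqref{eq:ordK} exactly when the classical $6j$-symbol of $u$ is nonzero.

For $\vec\theta$ off the walls, let $\hat v$ be obtained from $w(\vec\theta)$ by rounding each entry to the nearest element of $\hf+\mz$. In the cases below $\hat v$ has the form $(l_j-r_i)$, hence so does $\hat v-v$ before the permutation. In type I the transverse entries of $\hat v-v$ vanish, so $\hat v-v\in\{0,\delta\}$. In type II both $\hat v-v$ and $\hat v-v-\delta$ have exactly four nonzero entries, all equal to $\pm1$. Each of them is then, up to sign, the indicator of a row or of a column.

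\begin{proof}[Proof of Theorem \ref{teo:compact}]
The three exterior angles at a vertex of $T$ are the sides of a spherical triangle. So the entries of $w(\vec\theta-\vec m)$ lie in $(-1,0)$ on the special line and in $(0,1)$ elsewhere. Thus $\vec\theta$ is off the walls, $\cV(\vec\theta)=\Vol(T)$, and only the sign remains to be found.

Let $\vec m=0$. The colors are admissible at level $n$, so the orthogonality relations \cite{KR} give $|J|\le1$ at $q_n$. It is therefore enough to show that $\nu_n=0$. Use a frame in which the special line is the fourth row, so that $0<c_i<n$ for all $i$. If $\nu_n>0$, then Theorem \ref{teo:main}(2) shows that both $K(c)$ and $K(c-\delta)$ vanish at $q_n$. Running \eqref{eq:K} backwards gives $K=0$ at $c_a=\hf$, which is absurd.

For the other $\vec m$, the triangles are $(7,7,6,4)$ and the squares are $(8,8,8)$. The matrix $\hat v$ is $w(\vec m+\hf)$ plus the indicator of the special line. So the type is II, and $v$ and $v+\delta$ are among the eight matrices obtained from $\hat v$ by subtracting the indicator of a line. Up to order, their triangles and squares are
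\begin{gather*}
(7,7,6,4;8,8,8),\quad(7,6,5,3;7,7,7),\quad(6,6,6,3;7,7,7),\\
(6,6,5,4;7,7,7),\quad(6,6,5,3;6,7,7).
\end{gather*}
All are admissible, and in each case the classical Racah sum equals $\pm840$. So $\ord A=\ord B=3v_a+\frac32$ and $\ord R_+=3v_a+\frac52$. We have $\sum\hat\omega=6v_a+4-2\iota$, whence $\ord M=-6v_a-3$. Therefore $\ord R_++\hf\ord M=1$, and $\epsilon_n=+1$ as soon as $\nu_n\ge1$.

In \eqref{eq:racah} the product of the $f(c_{ij})$ has order $0$. The terms of $\Sigma$ which do not vanish at $q_n$ are those with $z=7n+z'$ or $z=8n+z'$, where $z'$ runs through the summation range of $\vec b^n-n\vec m$. To first order in $N-n$, the product $\{j\}\{j-1\}\cdots\{j-n+1\}$ is $(-1)^j\lfloor j/n\rfloor$ times a factor independent of $j$. So the ratio of the terms $8n+z'$ and $7n+z'$ at $q_n$ is $-8/(1\cdot1\cdot2\cdot4)=-1$. The terms cancel in pairs, and $\nu_n\ge1$.
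\end{proof}

\subsection{Hyperideal tetrahedra and fundamental shadow links}
The case $\vec m=0$ of the next statement is the main theorem of \cite{Co}.

\begin{cor}\label{cor:hyper}
Let $\vec m$ be an admissible $6$-tuple whose classical $6j$-symbol is nonzero. Let $\theta_e=m_e+\hf\pm\frac{\alpha_e}{2\pi}$, where the $\alpha_e$ are the dihedral angles of a truncated hyperideal tetrahedron $T$. Then $\Gamma_n\to2\Vol(T)$.
\end{cor}
\begin{proof}
Here $\hat v=w(\vec m+\hf)\in\cL$, so the type is I. On the convex set where all $|\xi_{ij}|<\hf$, the function $|V|$ is the volume of a truncated tetrahedron. Since $V(0)=8\Lambda(\frac\pi4)>0$, we have $V>0$ on this set.

If $\hat v=v$, then $V>0$, and $\ord B=3(v_a-\hf)<\ord A$ by \eqref{eq:ordK}. If $\hat v=v+\delta$, then $V<0$, and $\ord A=3(v_a+\hf)<3(v_a-\hf)+6\le\ord B$. In both cases $\epsilon_n=+1$.
\end{proof}

The colored Jones invariant of a fundamental shadow link is a product of $6j$-symbols, one for each vertex of its graph \cite[Section 4.1]{Co}. Theorem \ref{teo:main} therefore gives its growth rate, as a signed sum of volumes, for all limiting colors at which none of these volumes vanishes.

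For small $\vec a$, the cone manifold with cone angles $2\pi|a_i|$ along the link is a union of doubled truncated tetrahedra \cite[Section 2.3]{Co}. Let $\vec m$ be any integer coloring whose invariant is nonzero at $q=1$. Corollary \ref{cor:hyper} shows that, for integer colorings with $\vec b^n/n\to\vec m+\frac{\vec1+\vec a}2$, the growth rate of the invariant is the volume of this cone manifold. The generalized volume conjecture proved for these links in \cite{Co} is the case $\vec m=0$.

\end{document}
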